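\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}

\title{\bf The sharp end of compact growth in a conformal mapping model of diffusion-limited aggregation with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Miki and Honjo added surface tension to the conformal mapping model of diffusion-limited aggregation by accepting a bump of size $\sqrt{\lambda_0}$ with probability $B-A\kappa$, where $\kappa$ is the curvature. They observed numerically that compact growth ends at some radius. We determine this radius rigorously for a regularized form of their model, in the limit where $a=A/B$ is much larger than the bump size. With $\Lambda=\log(a/\sqrt{\lambda_0})$, the outline of the cluster loses convexity at the radius
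\[
\frac a\gamma\Big(\Lambda-\log\Lambda-\tfrac12\log\log\Lambda+K+o(1)\Big),
\]
where $\gamma\approx0.1619$ and $K\approx2.737$ are explicit. We also obtain the relation between area and perimeter near this radius, and the law and wave number of the emerging fingers.
\end{abstract}

{\it Keywords}: Diffusion-limited growth, Hastings--Levitov model, Surface tension, Crossover, Small-particle limit

\section{INTRODUCTION}
Diffusion-limited aggregation (DLA) \cite{WS} builds a cluster from random walkers which stick on first contact. In two dimensions it can be formulated as an iteration of conformal maps, one for each particle, as Hastings and Levitov showed \cite{HL}. A smooth front growing in a diffusion field is unstable, and surface tension removes the instability at short wavelengths \cite{MS}.

Vicsek \cite{Vicsek} and Meakin, Family and Vicsek \cite{MFV} imitated surface tension by a sticking probability which decreases with curvature. Miki and Honjo \cite{MH} carried this rule over to the conformal mapping model. Their simulated clusters are compact up to a crossover radius and fractal beyond it, with equal exponents for area and perimeter. They noted that the crossover radius increases with the surface tension, but gave no law for it.

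Rigorous results are scarce. Norris and Turner \cite{NT} proved a disc limit for small particles whose sizes are not corrected for distortion. Johansson Viklund, Sola and Turner \cite{JST}, following Carleson and Makarov \cite{CM}, evaluated the size correction at a distance $\sigma$ from the unit circle. They obtained a disc limit on bounded time intervals when $\sigma$ vanishes very slowly. The closest work is that of Norris, Silvestri and Turner \cite{NST}, who allowed $\sigma$ to be a power of the particle size and found Gaussian fluctuations. Their theorems are restricted to subcritical rules, for which the disc is stable, and exclude DLA. Recently Dembo and Junge \cite{DJ} proved that the boundary of lattice DLA, holes included, is proportional to its mass. None of these works includes surface tension or locates the onset of fingering.

In this article we treat the DLA size rule with the growth probability of \cite{MH}, allowing $\sigma$ to be a small power of the particle size. We follow the random nonlinear process far beyond the threshold of linear stability and find the radius at which compact growth ends, including its constant term.

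Two ideas behind the result are familiar from linear theories: the selective amplification of noise \cite{PL}, and the selection of the mode of largest amplitude \cite{DM}. The proof uses a martingale decomposition about the disc, as in \cite{NST}, and a bootstrap in the manner of Guo and Strauss \cite{GS}.

Sec.~2 defines the model and Sec.~3 states the theorem. Sec.~4 contains the proof. Sec.~5 summarizes what is proved and what remains open.

\section{MODEL}
\subsection{Iterated conformal maps}
Let $\phi_\lambda$ be the Hastings--Levitov map which attaches to the unit disc a semicircular bump of radius $\sqrt\lambda$ at the point $1$. Its inverse is
\begin{equation}
\phi_\lambda^{-1}(w)=w\,\frac{w-\sqrt{1+\lambda}}{\sqrt{1+\lambda}\,w-1}.\label{bump}
\end{equation}
Put $\phi_{\lambda,\theta}(z)=e^{i\theta}\phi_\lambda(e^{-i\theta}z)$. A cluster is described by the conformal map $\Phi$ of $\{|z|>1\}$ onto its exterior, with $\Phi'(\infty)>0$. Adding a bump replaces $\Phi$ by $\Phi\circ\phi_{\lambda,\theta}$.

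For a small $\sigma>0$ put $\rho=e^\sigma$ and $\Psi(z)=\Phi(\rho z)$. The image of the unit circle under $\Psi$ is the {\it outline} of the cluster. It is an analytic curve which surrounds the cluster, at a distance $O(\sigma|\Psi'|)$ by Koebe's theorem. We write $L$ for its length, $S$ for the enclosed area, and $R=\Psi'(\infty)$ for its conformal radius. The seed is a disc, with $\Psi(z)=R_0z$.

\subsection{Surface tension effect}
The bump parameter and the curvature at angle $\theta$ are
\begin{equation}
\lambda(\theta)=\frac{\lambda_0}{|\Psi'(z)|^2},\qquad
\kappa(\theta)=\frac{\re\big(1+z\Psi''(z)/\Psi'(z)\big)}{|\Psi'(z)|},\qquad z=e^{i\theta}.
\end{equation}
At each trial $\theta$ is drawn uniformly, and $\phi_{\lambda(\theta),\theta}$ is accepted with probability
\begin{equation}
P(\theta)=\min\{1,\max\{\epsilon,\,B-A\kappa(\theta)\}\}.\label{P}
\end{equation}
These are the rules of \cite{MH}, evaluated on the outline. In \cite{MH} they are evaluated on the boundary itself, with a curvature estimated from neighbouring branch points and a limit on the number of branch points which a bump may cover. We impose no such limit.

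The dimensionless parameters are defined by
\[
a=A/B,\qquad r_0=R_0/a,\qquad c=\lambda_0/a^2,\qquad \Lambda=\tfrac12\log(1/c).
\]
The limit $c\to0$ describes small bumps or, equivalently, strong surface tension.

\section{RESULTS}
Let $x_*\approx0.2032$ be the root in $(0,1)$ of $\log(1/x)=2(1-x)$, and put
\[
\gamma=x_*(1-x_*)\approx0.1619,\qquad
C_*=\frac{\pi x_*^4e^{x_*^2-1}}{\sqrt{1-2x_*}}\approx2.66\times10^{-3}.
\]
Define $r_*>1$ by
\begin{equation}
x_*^2C_*\,c\,r_*^2(\log r_*)\,e^{2\gamma r_*}=1,\label{rstar}
\end{equation}
and set $R_*=ar_*$ and $k_*=x_*r_*$. Taking logarithms gives
\begin{equation}
R_*=\frac a\gamma\Big(\Lambda-\log\Lambda-\tfrac12\log\log\Lambda+K+o(1)\Big),
\quad K=\log\frac{\gamma}{x_*\sqrt{C_*}}.\label{law}
\end{equation}
Let $p_k$ be the value at $k$ of the normal density with mean $k_*$ and variance $k_*/(2-4x_*)$.

\begin{theorem}
There is an absolute constant $\delta_0>0$ with the following property. Fix $0<B<1$, $r_0>1$, $0<\epsilon<B(1-1/r_0)$ and $\eta>0$. Let $c\to0$ with $c^{\delta_0}\le\sigma\le\Lambda^{-4}$. With probability tending to one, the following hold at every step with $R\le R_*+2a\log\Lambda$.
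\begin{enumerate}
\item[(a)] The outline is convex if $R\le R_*-\eta a$, and is not convex if $R\ge R_*+\eta a$.
\item[(b)] The ratios $S/(\pi R^2)$ and $L/(2\pi R)$ are within $\eta$ of $1$. If $R\ge R_*-2a\log\Lambda$, then, with relative error at most $\eta$,
\[
\frac{L^2}{4\pi S}-1\simeq C_*\frac{\lambda_0}{a^2}\,e^{2\gamma R/a}.
\]
\item[(c)] If $R\ge R_*-2a\log\Lambda$, then on the unit circle
\[
\log\frac{\Psi'(z)}R=\sqrt{2C_*c}\;e^{\gamma R/a}\Big[\sum_{k\ge2}\sqrt{p_k}\,\xi_kz^{-k}+\mathrm{error}\Big],
\]
where the error has root mean square at most $\eta$. The $\xi_k$ are independent standard complex Gaussian variables on an enlarged probability space, and do not depend on the step.
\item[(d)] If $R\ge R_*+a\log\Lambda$, the outline has at least $(1-\eta)k_*$ concave arcs, separated by convex arcs.
\end{enumerate}
\end{theorem}

As $\sigma\to0$, the linear growth rate of mode $k$ per unit of $\log R$ tends to $k-2-(k^2-1)a/(R-a)$; see Eq.~(\ref{omega}). It first becomes positive for $k=4$, at $R=8.5a$. The actual crossover is later by an unbounded factor, because the instability must first amplify the shot noise of the bumps. The selected wave number is about $0.203R/a$, while the fastest growing one is about $0.5R/a$.

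Although noise causes the crossover, its position is deterministic up to $o(a)$. To this accuracy it does not depend on the seed radius, on $\epsilon$ or on $\sigma$. At fixed $B$ and $\lambda_0$, with the seed scaled with $A$, it grows as $A\log A$.

\section{SCALING ANALYSIS}
We take $a=1$, so that $\lambda_0=c$, and put
\[
T=\Lambda/\gamma,\qquad \alpha(r)=\sqrt c\,e^{\gamma r},\qquad D=z\,\partial_z .
\]
Thus $\alpha(T)=1$. The symbol $\lesssim$ hides constants depending on $B,r_0,\epsilon$. We write $X\prec Y$ if $X\le\sigma^{-C}Y$ for small $c$, with $C$ absolute. In particular, fixed powers of $\Lambda$ are $\prec1$. The letter $\delta$ denotes positive absolute constants. Only finitely many exponents $C$ and $\delta$ occur, and we choose $\delta_0$ so small that $\sigma^{-C}c^\delta\le c^{\delta/2}$ in each case. ``W.h.p.''\ means with probability tending to one.

\subsection{Equation for the modes}
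Let the trials occur at the points $(r,\theta,y)$ of a Poisson process on $(r_0,\infty)\times[0,2\pi)\times[0,1]$ with intensity
\[
\nu(r)\,dr\,\frac{d\theta}{2\pi}\,dy,\qquad \nu(r)=\frac{2r}{cP_0(r)},\qquad P_0(r)=B(1-1/r).
\]
A trial is accepted if $y\le P(\theta)$. This does not change the law of the sequence of clusters. The variable $r$ is a clock, which will turn out to be close to $R$. Put
\[
v=\log(\Psi'/r)=\sum_{k\ge0}v_kz^{-k},
\]
so that $v=0$ initially and $R=re^{v_0}$. With $f=\re v$ and $g=\re Dv$ on the unit circle,
\begin{equation}
\lambda=cr^{-2}e^{-2f},\qquad \kappa=r^{-1}e^{-f}(1+g).\label{lk}
\end{equation}

For $w=\sum_{k\in\mathbb Z}w_kz^{-k}$ we use the norms
\[
|w|_1=\sum|w_k|,\qquad\|w\|=\sum t_k|w_k|,\qquad\|w\|_*=\sum t_kd_k|w_k|,
\]
where
\[
t_k=1+|k|/r,\qquad m_k=1+|k|\rho^{-|k|}/r,\qquad d_k=t_km_k .
\]
The first two norms are submultiplicative. By Eq.~(\ref{lk}) we can fix $b\in(0,1)$ such that, when $\|v\|\le b$, the truncation in Eq.~(\ref{P}) is inactive and $|P-P_0|\lesssim\|v\|$. Let $\zeta$ be the first time at which $\|v\|>b$. We work up to time $\zeta$.

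By Eq.~(\ref{bump}), $\phi_\lambda^{-1}(w)/w=(1-\tau h)/(1+\tau h)$, where $h=(w+1)/(w-1)$ and $\tau=\lambda/4+O(\lambda^2)$. On $|z|\ge e^{\sigma/4}$ we have $|\phi_\lambda(z)|\ge|z|$, $|h|\lesssim\sigma^{-1}$ and $|Dh|\lesssim\sigma^{-2}$. Hence
\[
\chi:=\log\frac{\phi_\lambda(z)}z=\frac\lambda2h(z)+O(\lambda^2\sigma^{-3}).
\]
A bump at $\theta=0$ changes $\ell=\log\Phi'$ by $\chi+\log(1+D\chi)+\ell(ze^\chi)-\ell(z)$. Koebe's distortion theorem gives $|D\ell|\lesssim\sigma^{-1}$ on the same region. We apply Cauchy's estimate and Taylor's formula on $|z|\ge e^{\sigma/2}$, rotate, and replace $z$ by $\rho z$. The jump of $v$ is then $X_\theta+O(\lambda^2\sigma^{-4})$, where
\begin{equation}
X_\theta=\frac\lambda2\big[(1+D)h_\theta+h_\theta Dv\big]=O(\lambda\sigma^{-2}),\quad
h_\theta=1+2\sum_{k\ge1}\rho^{-k}e^{ik\theta}z^{-k}.\label{jump}
\end{equation}
Both bounds hold on $|z|\ge e^{-\sigma/2}$. The $k$-th coefficients therefore obey the same bounds with an extra factor $e^{-\sigma k/2}$.

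Put $\beta=1/(r-1)$ and $Hw=\int h_\theta\, w(\theta)\,d\theta/2\pi$. We have $\nu P\lambda/2=\mu/r$, where
\[
\mu=(1+\beta)e^{-2f}-\beta e^{-3f}(1+g)=1+(\beta-2)f-\beta g+\mu_2,
\]
and the last equality defines $\mu_2$. Let $M$ be the compensated sum of the $X_\theta$ over accepted trials, and $J$ the sum of the Taylor remainders. We stop both at $\zeta$ and put $Q=M+J$. Then
\[
dv=r^{-1}\big[(1+D)H\mu+(H\mu)Dv-1\big]dr+dQ.
\]
Separating the linear terms, we obtain
\begin{align}
dv_k&=r^{-1}(\omega_kv_k+\mathcal N_k)\,dr+dQ_k,\label{sde}\\
\omega_k&=-k+(k-1)\rho^{-k}\big(2-\beta(k+1)\big),\label{omega}\\
\mathcal N&=(1+D)H\mu_2+(H\mu-1)Dv.\nonumber
\end{align}
The linear propagator and the linear response to the noise are
\[
U_k(s,r)=\exp\int_s^r\omega_k(s')\frac{ds'}{s'},\qquad W_k(r)=\int_{r_0}^rU_k(s,r)\,dQ_k(s).
\]

\subsection{Linear and nonlinear estimates}
Let $q(x)=x\log(1/x)-x+x^2$ on $[0,1]$, and $q=0$ for $x>1$. On $(0,1)$ we have $q'=\log(1/x)-2(1-x)$ and $q''=2-1/x$. So $q$ has a unique maximum, $q(x_*)=\gamma$, and it is nondegenerate.

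\begin{lemma}\label{lin}
For $k\ge0$ and $r_0\le s\le r$,
\begin{align}
\omega_k/r&\le0.28-0.01\,d_k+\beta/r,\label{damp}\\
U_k(s,r)&\lesssim\exp\min\{(r-s)/4,\ rq(k/r)\}.\label{U}
\end{align}
For any path $F$ of bounded variation and $r_0\le s_1\le s_2\le r$,
\begin{equation}
\Big|\int_{s_1}^{s_2}U_k(s,r)\,dF(s)\Big|\le4\max_{s_1\le s\le s_2}U_k(s,r)\,\sup_{s\le s_2}|F(s)|.\label{parts}
\end{equation}
\end{lemma}
\begin{proof}
Put $x=k/r$ and $p=\rho^{-k}$. Since $\beta\ge1/r$,
\[
(\omega_k-\beta)/r\le-x+p(2x-x^2).
\]
The right side and $d_k=(1+x)(1+px)$ are affine in $p$, so it suffices to check Eq.~(\ref{damp}) at $p=0$ and $p=1$. There it follows from $0.01-0.99x\le0.28$ and $0.01+1.02x-0.99x^2\le0.28$.

In the same way, the right side is at most $(x-x^2)_+\le1/4$. Now $\int_{r_0}^\infty\beta\,dr/r<\infty$ and $\int_0^r(k/s-k^2/s^2)_+ds=rq(k/r)$. This gives Eq.~(\ref{U}).

Finally, $\omega_k$ is monotone in time, so $U_k(\cdot,r)$ has at most two monotone pieces. Integration by parts gives Eq.~(\ref{parts}).
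\end{proof}

\begin{lemma}\label{non}
If $\|v\|\le1$, then $\|\mathcal N\|\lesssim r\|v\|\,\|v\|_*$ and $|\mathcal N_0|\lesssim\|v\|^2$.
\end{lemma}
\begin{proof}
The function $|k|\rho^{-|k|}$ is $1$-Lipschitz, so $m_{j+l}\le m_jt_l$. If $|l|\le|j|$, then $t_{j+l}\le2t_j$ and $d_{j+l}\le2d_jt_l$. Consequently
\begin{equation}
\|ww'\|_*\le4\big(\|w\|_*\|w'\|+\|w\|\,\|w'\|_*\big).\label{tame}
\end{equation}
If $|l|>|j|$, then $d_{j+l}\le t_{j+l}^2\le4t_ld_l$. In both cases
\begin{equation}
d_{j+l}\le4t_l(d_j+d_l).\label{dd}
\end{equation}

Write $\mu_2=F_1(f)+\beta gF_2(f)$. The entire functions $F_1$ and $F_2$ vanish at $0$ to second and first order, and their $n$-th Taylor coefficients are $O(3^n/n!)$. The norms of $f$ equal those of $v$, and Eq.~(\ref{tame}) gives $\|f^n\|_*\le8^n\|v\|^{n-1}\|v\|_*$. Hence
\[
\|F_1(f)\|_*\lesssim\|v\|\,\|v\|_*,\qquad\|F_2(f)\|\lesssim\|v\|,\qquad\|F_2(f)\|_*\lesssim\|v\|_* .
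\]
Also $\beta|g_j|\lesssim t_j|f_j|$. With Eq.~(\ref{dd}) this yields
\[
\|(1+D)H\mu_2\|\le2r\sum_kd_k|(\mu_2)_k|\lesssim r\|v\|\,\|v\|_* .
\]
For $w=H\mu-1$ we have $|w|_1\lesssim\|v\|$ and $\|w\|\lesssim\|v\|_*$. Since $t_{j+l}\le t_j+t_l$,
\[
\|wDv\|\le r\big(\|w\|\,\|v\|+|w|_1\|v\|_*\big)\lesssim r\|v\|\,\|v\|_* .
\]
The product $wDv$ has no constant term, so $|\mathcal N_0|\le|\mu_2|_1\lesssim\|v\|^2$.
\end{proof}

\begin{lemma}\label{boot}
Let $r_1\le T$. Suppose that $\|W(r)\|_*\le Y(r)$ for $r\le\min(r_1,\zeta)$, and that $Y(r)$ and
\[
\bar Y(r)=\int_{r_0}^re^{0.29(r-s)}Y(s)^2\,ds
\]
tend to zero uniformly on $[r_0,r_1]$ as $c\to0$. Then for small $c$ we have $\zeta>r_1$, and $\|v-W\|\lesssim\bar Y$ on $[r_0,r_1]$.
\end{lemma}
\begin{proof}
The difference $u=v-W$ is continuous, starts at $0$, and satisfies $ru_k'=\omega_ku_k+\mathcal N_k$. Its coefficients decay exponentially in $k$, and the weights $t_k$ are nonincreasing in $r$. By Eq.~(\ref{damp}) and Lemma \ref{non}, $n=\|u\|$ satisfies almost everywhere
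\[
n'\le(0.28+\beta/r)\,n-0.01\|u\|_*+C'(Y+n)(Y+\|u\|_*)
\]
for a constant $C'$. As long as $C'(Y+n)\le0.01$, this gives
\[
n'\le(0.29+\beta/r)\,n+C'Y^2,
\]
and hence $n\lesssim\bar Y$. By continuity of $n$ the condition persists up to $\min(r_1,\zeta)$. There $\|v\|\le Y+n<b$, so $\zeta>r_1$.
\end{proof}

The lemma is useful because $2\gamma>0.29$: the square of the amplitude $\alpha$ grows faster than any linear mode. Nonlinear errors made early therefore never overtake those made late.

\subsection{The noise which is amplified}
Let $I$ be the set of integers in $[T/10,T/4]$. For $k\in I$ let $M_k^0$ be the compensated sum of $cs^{-2}(1-k)\rho^{-k}e^{ik\theta}$ over the trials $(s,\theta,y)$ with $y\le P_0(s)$. This is $M_k$ with $v$ set equal to $0$ in the integrand. Define
\[
G(r)=\sum_{k\in I}G_k(r)z^{-k},\qquad G_k(r)=\int_{r_0}^{T/2}U_k(s,r)\,dM^0_k(s).
\]

\begin{lemma}\label{noise}
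W.h.p.\ the following hold.
\begin{enumerate}
\item[(i)] $\|W(r)\|_*\prec\alpha(r)$ and $|W_0(r)|\prec\sqrt c$ for $r\le\min(T,\zeta)$.
\item[(ii)] $\zeta>3T/4$, and $\|v(r)\|\prec\alpha(r)$ for $r\le3T/4$.
\item[(iii)] $\|W(r)-G(r)\|_*\le c^\delta\alpha(r)$ for $3T/4\le r\le\min(T,\zeta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\nu\lambda^2\lesssim cr^{-3}$. Eq.~(\ref{jump}) and Doob's inequality give
\[
\E\sup|M_k|^2\lesssim c\sigma^{-4}e^{-\sigma k},\qquad\E\sup|J_k|\lesssim c\sigma^{-4}e^{-\sigma k/2}.
\]
By Markov's inequality, w.h.p.
\begin{equation}
\sum_k(1+k)^3\sup|Q_k|\prec\sqrt c,\qquad\sum_k\sup|J_k|\prec c.\label{Q}
\end{equation}
Since $t_kd_k\le(1+k)^3$, Eqs.~(\ref{U}) and (\ref{parts}) give (i). As $\alpha(3T/4)=c^{1/8}$, Lemma \ref{boot} applies with $r_1=3T/4$ and $\bar Y\prec\alpha^2$. This gives (ii).

In particular $\|v\|\le c^{1/5}$ up to time $T/2$ w.h.p., because $\alpha(T/2)=c^{1/4}$. Stop at $T/2$ or when this bound fails. For $k\in I$ the integrands of $M_k$ and $M_k^0$ then differ by $\prec c^{6/5}$ if $y\le\min(P,P_0)$. They differ by $\prec c$ if $y$ lies between $P$ and $P_0$, an interval of length $\lesssim c^{1/5}$. Otherwise both vanish. The expected number of trials is $\prec1/c$, so the stopped difference satisfies $\E\sup|M_k-M_k^0|^2\prec c^{6/5}$. Hence w.h.p.
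\begin{equation}
\sum_{k\in I}\sup_{s\le T/2}|Q_k-M_k^0|\prec c^{3/5}.\label{QM}
\end{equation}

Split $W-G$ into three parts and apply Eqs.~(\ref{U}), (\ref{parts}), (\ref{Q}) and (\ref{QM}).
\begin{itemize}
\item For $k\notin I$ we have $k/r\le2/15$ or $k/r\ge1/4$, so $q(k/r)\le\gamma-\delta$. These modes contribute $\prec e^{-\delta r}\alpha(r)$.
\item For $k\in I$, times up to $T/2$ contribute $\prec c^{3/5}e^{\gamma r}=c^{1/10}\alpha(r)$.
\item For $k\in I$, later times contribute $\prec\sqrt c\,e^{(r-T/2)/4}\le e^{-(\gamma-1/8)T}\alpha(r)$.
\end{itemize}
Since $\gamma>1/8$, this proves (iii).
\end{proof}

\begin{lemma}\label{var}
Uniformly for $k\in I$ and $3T/4\le r\le T$, with $x=k/r$,
\begin{equation}
V_k(r):=\E|G_k(r)|^2\sim2\sqrt\pi\,c\,k^{-1/2}x^4e^{x^2-1}e^{2rq(x)}.\label{V}
\end{equation}
There are independent standard complex Gaussian variables $\xi_k$ such that, w.h.p., $|G_k(r)/\sqrt{V_k(r)}-\xi_k|\le3c^{1/12}$ for all these $k$ and $r$.
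\end{lemma}
\begin{proof}
Trials with $y\le P_0(s)$ have rate $2s/c$, so
\[
V_k(r)=2c(k-1)^2\rho^{-2k}\int_{r_0}^{T/2}U_k(s,r)^2s^{-3}ds .
\]
Replacing $\rho$ by $1$ changes $\log U_k$ by $O(\sigma\Lambda^3)=o(1)$. For $\rho=1$, integration of Eq.~(\ref{omega}) gives
\[
U_k(s,r)=\Gamma(r)/\Gamma(s),\qquad\Gamma(s)=s^{k-2}(1-1/s)^{1-k^2}.
\]
Put $\psi(s)=k\log s+k^2/s$. For $s$ of order $\Lambda$,
\[
\log\Gamma(s)=\psi(s)-2\log s+k^2/(2s^2)+o(1).
\]
For all $s\ge r_0$ we have $\log\Gamma(s)\ge\psi(s)-2\log s-1$. The function $\psi$ is smallest at $s=k$, with $\psi''(k)=1/k$, and $\psi(s)-\psi(k)\gtrsim(s-k)^2/k$ for $s\le T/2$. Laplace's method therefore gives
\[
\int_{r_0}^{T/2}\Gamma(s)^{-2}s^{-3}ds\sim k\sqrt{\pi k}\,e^{-1-2\psi(k)} .
\]
Since $\Gamma(r)^2\sim r^{-4}e^{x^2+2\psi(r)}$ and $\psi(r)-\psi(k)=rq(x)$, Eq.~(\ref{V}) follows.

The variables $\xi_k'=G_k(r)/\sqrt{V_k(r)}$ do not depend on $r$. They are compensated Poisson integrals with deterministic integrands, which are $\prec\sqrt c$ by Eqs.~(\ref{U}) and (\ref{V}). Integration over $\theta$ gives $\E\xi_k'\xi_l'=0$ and $\E\xi'_k\overline{\xi'_l}=\mathbf 1_{k=l}$.

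We use Yurinskii's coupling \cite[Ch.~10, Theorem 10]{Pollard}. Let $X_i$ be finitely many independent centred vectors in $\mathbb R^m$, let $\vartheta>0$, and put $\Delta=m\vartheta^{-3}\sum\E|X_i|^3$. Then $\sum X_i$ can be coupled to a centred Gaussian vector of the same covariance so that their distance exceeds $3\vartheta$ with probability at most $C_0\Delta(1+|\log\Delta|/m)$, where $C_0$ is absolute.

Cut $[r_0,T/2]$ into $\prec1/c$ intervals, each containing at most one trial on average. Let $X_i$ be the contribution of the $i$-th interval to $(\xi_k')_{k\in I}$. Then $\sum\E|X_i|^3\prec\sqrt c$, and $\vartheta=c^{1/12}$ gives $\Delta\prec c^{1/4}$.
\end{proof}

\subsection{The pattern near the crossover}
By Eq.~(\ref{V}) and the nondegeneracy of the maximum of $q$,
\begin{equation}
\sqrt{V_k(r)}\lesssim\Lambda^{-1/4}\alpha(r)\,e^{-\delta(k-x_*r)^2/r}.\label{env}
\end{equation}
From now on $G_k(r)$ denotes $\sqrt{V_k(r)}\,\xi_k$. By Lemma \ref{var}, Lemma \ref{noise}(iii) remains true with a smaller $\delta$. We still have $r\,\partial_rG_k=\omega_kG_k$. For $k\in I$ the weights $t_k,d_k$ are bounded, and
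\[
\omega_k/r-\gamma=x-x^2-\gamma+O(1/\Lambda)=O(|x-x_*|+1/\Lambda).
\]
W.h.p.\ $\max_{k\in I}|\xi_k|\le2\sqrt{\log\Lambda}$. Summing Eq.~(\ref{env}) over $k$ gives
\begin{equation}
\|G\|_*\lesssim\Lambda^{1/4}\sqrt{\log\Lambda}\;\alpha,\qquad
\|\partial_rG-\gamma G\|\lesssim\Lambda^{-1/4}\sqrt{\log\Lambda}\;\alpha.\label{G}
\end{equation}

Put $r_\pm=r_*\pm(2\log\Lambda+1)$. By Eq.~(\ref{law}), $3T/4<r_-<r_+<T$ for small $c$. By Eq.~(\ref{rstar}),
\begin{equation}
\alpha(r_\pm)\lesssim\Lambda^{-1\pm2\gamma}/\sqrt{\log\Lambda}.\label{apm}
\end{equation}
Apply Lemma \ref{boot} with $r_1=r_+$. Before $3T/4$ take $Y\prec\alpha$, and afterwards take $Y$ to be a constant multiple of the first bound in Eq.~(\ref{G}). For $3T/4\le r\le r_+$, the times before $3T/4$ contribute to $\bar Y(r)$ an amount
\[
\prec\alpha(r)^2e^{-(2\gamma-0.29)(r-3T/4)}\le e^{-(2\gamma-0.29)T/4}\,\alpha(r).
\]
The later times contribute $\lesssim\Lambda^{1/2}(\log\Lambda)\,\alpha(r)^2$. Since $\frac12-2\gamma>\frac16$, we conclude that w.h.p.\ $\zeta>r_+$ and
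\begin{equation}
\|v-G\|\lesssim\Lambda^{-1/6}\alpha,\qquad\|v\|\lesssim\Lambda^{1/4}\sqrt{\log\Lambda}\;\alpha
\qquad\text{on }[3T/4,r_+].\label{vG}
\end{equation}
Write $G_*=G(r_*)$ and $\alpha_*=\alpha(r_*)$. We integrate $\partial_r(e^{-\gamma r}G)$ using the second bound in Eq.~(\ref{G}), and obtain
\begin{equation}
\big\|v(r)-e^{\gamma(r-r_*)}G_*\big\|\lesssim\Lambda^{-1/6}\alpha(r)\qquad\text{on }[r_-,r_+].\label{frozen}
\end{equation}
Thus a single Gaussian pattern is amplified throughout the crossover.

It remains to compare the clock with the radius. By Eq.~(\ref{sde}), Lemma \ref{non} and $U_0\lesssim1$, for $r\le r_+$ we have
\[
r|v_0|\lesssim T|W_0|+T\int_{r_0}^{r_+}\|v\|^2\frac{ds}s\lesssim c^\delta+\Lambda^{1/2}(\log\Lambda)\,\alpha(r_+)^2\to0 .
\]
Hence $R-r\to0$ uniformly. Since $R$ increases with each bump, every step considered in the theorem occurs before time $r_+$, and we may replace $R$ by $r$ in proving it.

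\subsection{Area, perimeter and curvature}
Write $V_k=V_k(r_*)$ for $k\in I$. For other $k$ put $V_k=0$ and take additional independent $\xi_k$. For $k-k_*=O(\sqrt\Lambda)$,
\[
2r_*q(k/r_*)=2\gamma r_*-(1-2x_*)(k-k_*)^2/k_*+o(1).
\]
Eqs.~(\ref{V}) and (\ref{env}) and dominated convergence give
\begin{equation}
\sum_k\Big|\frac{V_k}{2C_*\alpha_*^2}-p_k\Big|\to0.\label{prof}
\end{equation}

{\it Proof of (c).} We have $(\sqrt s-\sqrt{s'})^2\le|s-s'|$. So, by Eq.~(\ref{prof}), the mean square distance between $G_*/(\sqrt{2C_*}\,\alpha_*)$ and $\sum\sqrt{p_k}\,\xi_kz^{-k}$ tends to zero in expectation. Since $\log(\Psi'/R)=v-v_0$, Eq.~(\ref{frozen}) gives (c).

{\it Proof of (b).} Put $w=\log(\Psi'/R)$. Parseval's identity and the area formula give
\[
\frac L{2\pi R}=1+\sum_{k\ge1}|(e^{w/2})_k|^2,\qquad
\frac S{\pi R^2}=1-\sum_{k\ge2}\frac{|(e^w)_k|^2}{k-1}.
\]
Up to time $r_+$ we have $\sup|w|\to0$ uniformly, so both ratios tend to $1$.

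As $\max p_k\to0$, Chebyshev's inequality gives $\sum p_k|\xi_k|^2\to1$ in probability. Hence $\sum|w_k|^2\sim2C_*\alpha^2$ on $[r_-,r_+]$, and the first sum is asymptotic to $C_*\alpha^2/2$. The second sum is $o(\alpha^2)$. Indeed, $e^w-1$ differs by $o(\alpha)$ in root mean square from $e^{\gamma(r-r_*)}G_*$, which contains only modes $k\ge T/10$. Therefore $L^2/(4\pi S)-1\sim C_*\alpha^2$.

{\it Proof of (a).} The curvature has the sign of $1+g$, and $|g|\le r\|v\|$. For $r\le r_-$, Lemma \ref{noise}(ii) and Eqs.~(\ref{apm}) and (\ref{vG}) give $|g|\lesssim\Lambda^{1/4-2\gamma}\to0$. So the outline is convex there.

Let $Z(\theta)=\re DG_*(e^{i\theta})$. This is a stationary centred Gaussian process. By Eqs.~(\ref{prof}) and (\ref{rstar}), its variance is
\[
\Sigma^2=\tfrac12\sum k^2V_k\sim k_*^2C_*\alpha_*^2=1/\log r_*\sim1/\log\Lambda .
\]
By Eq.~(\ref{frozen}), uniformly in $\theta$ and $r\in[r_-,r_+]$,
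\begin{equation}
1+g=1+e^{\gamma(r-r_*)}\big[Z(\theta)+O(\Lambda^{-1/6}\Sigma)\big].\label{curv}
\end{equation}
It therefore suffices to show that $\min Z\to-1$ in probability.

Put $k_0=\lfloor k_*\rfloor$ and $\hat Z(\theta)=e^{ik_0\theta}DG_*(e^{i\theta})/(\sqrt2\,\Sigma)$. Each $\hat Z(\theta)$ is a standard complex Gaussian variable, and $\E|\hat Z'|^2\lesssim\Lambda$ by Eq.~(\ref{env}). For fixed $0<p<1$,
\[
\sup_\theta e^{p|\hat Z|^2}\le e^{p|\hat Z(0)|^2}+2\int_0^{2\pi}|\hat Z|\,|\hat Z'|\,e^{p|\hat Z|^2}d\theta .
\]
By H\"older's inequality the right side has expectation $O_p(\sqrt\Lambda)$. Markov's inequality, with $p$ arbitrarily close to $1$, gives $\sup|\hat Z|^2\le(\frac12+o(1))\log\Lambda$ w.h.p. Thus $\sup|Z|\le1+o(1)$.

For the opposite bound, Eq.~(\ref{prof}) shows that the correlation of $Z$ at lag $\theta$ is $\sum p_k\cos k\theta+o(1)$, uniformly in $\theta$. Summation by parts bounds the sum by $O(\Lambda^{-1/2}/|\theta|)$ for $0<|\theta|\le\pi$. At $m=\lfloor\sqrt\Lambda/\log\Lambda\rfloor$ equally spaced points, all correlations are therefore at most some positive $\varrho=o(1)$.

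Slepian's inequality \cite{Slepian} states that raising the correlations of a centred Gaussian vector, at fixed variances, makes its maximum stochastically smaller. Compare the values of $-Z/\Sigma$ at these points with $\sqrt\varrho\,N_0+\sqrt{1-\varrho}\,N_j$, $1\le j\le m$, where the $N_j$ are independent standard normal variables. W.h.p.
\[
\max(-Z)\ge(1-o(1))\,\Sigma\sqrt{2\log m}=1-o(1).
\]
This proves (a).

{\it Proof of (d).} Divide the circle into $2k_0$ equal intervals. By Eq.~(\ref{prof}), the correlation between the values of $Z$ at the two ends of an interval tends to $-1$. So, with probability tending to one, these values have opposite signs and moduli at least $\Lambda^{-1/10}\Sigma$. By Markov's inequality, w.h.p.\ this holds for all but $o(k_0)$ of the intervals.

If $r\ge r_*+\log\Lambda-1$, then $e^{\gamma(r-r_*)}\Lambda^{-1/10}\Sigma\to\infty$, because $\gamma>1/10$. By Eq.~(\ref{curv}), the curvature takes opposite signs at the ends of each of these intervals. There are thus at least $(2-o(1))k_*$ sign changes, which proves (d) and the theorem. \qed

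\section{SUMMARY}
For the regularized conformal mapping model of DLA with curvature-dependent growth probability, we proved that the outline loses convexity at the deterministic radius (\ref{law}). Its leading term is about $6.18\,a\log(a/\sqrt{\lambda_0})$. Near this radius the perimeter exceeds that of a disc of equal area by an explicit exponential law. The emerging fingers form a narrow-band Gaussian pattern with wave number $x_*R_*/a$.

The theorem is asymptotic in $\Lambda$ and uses the regularization. It is not a fit to the simulations of \cite{MH}, which are unregularized and have $\Lambda\approx2$. It also stops while the slope of the outline is still small. The later fractal regime, including the exponent $1.7$ reported for area and perimeter, is not treated here.

\end{document}
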